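\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\simplex}{{\blacktriangle}}
\newcommand{\demph}[1]{{\sl #1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
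\DeclareMathOperator{\vol}{vol}

\title[The Hausdorff metric on toric degenerations]{The Hausdorff metric on toric degenerations and secondary polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 The Hausdorff limits of torus translates of the irrational projective toric variety of $n$ real vectors form a compact metric space, which Pir and Sottile showed to be homeomorphic to the secondary polytope.
 We construct a bi-Lipschitz homeomorphism.
 Algebraic moment maps do not provide one, even for the twisted cubic.
 We also show that, up to a factor depending only on $n$, this metric space is determined by the poset of regular subdivisions and is a Euclidean unit ball.
 These results extend to translates by any subtorus, and thus to fiber polytopes.
 To prove them, we show that the Hausdorff distance between two translates is comparable to the probability that their weights induce different triangulations after a common random perturbation.
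\end{abstract}

\maketitle

\section*{Introduction}

A finite configuration $\calA$ of real vectors on an affine hyperplane defines an irrational projective toric variety $Z_\calA$ in a simplex.
Its translates by the positive torus are the log-affine models of statistics, and their linear images are the toric B\'ezier patches of geometric modeling.
As the weights of a translate become extreme, it breaks into pieces indexed by the faces of a regular subdivision of $\calA$.
The translates and their limits form a compact space $\Delta_\calA$ under the Hausdorff metric $d_H$.

For integer vectors, Kapranov, Sturmfels, and Zelevinsky described the analogous space of complex cycles by means of the secondary polytope $P(\calA)$~\cite{KSZ1,KSZ2}.
They also related Chow quotients by subtori to the fiber polytopes of Billera and Sturmfels~\cite{BS}; see~\cite{SM} for a recent use of this in toric topology.
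Garc\'ia-Puente, Sottile, and Zhu deduced a description of the Hausdorff limits~\cite{GSZ}.
For real vectors, Postinghel, Sottile, and Villamizar identified the points of $\Delta_\calA$ with toric degenerations~\cite{PSV}.
Pir and Sottile then determined its topology~\cite[Thm.~5.2]{PS}: it is equivariantly homeomorphic to the irrational toric variety of the secondary fan, and hence, through an algebraic moment map, to $P(\calA)$.

These results do not say how far apart two patches or models are.
There is an estimate for the distance from a B\'ezier curve to its control polygon in~\cite[\S4]{CGS}, but we know of no earlier description of the metric of $\Delta_\calA$.
It cannot be read off from an algebraic moment map.
For the twisted cubic, none of the homeomorphisms $\Delta_\calA\to P(\calA)$ of~\cite{PS} is bi-Lipschitz (Example~\ref{Ex:cubic}).

Our main result, Theorem~\ref{Th:main}, determines $\Delta_\calA$ up to bi-Lipschitz equivalence.
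It gives an explicit bi-Lipschitz homeomorphism $\Delta_\calA\to P(\calA)$ taking orbits to open faces.
The constants of such a map must depend on $\calA$, as edges of $P(\calA)$ shrink when $\calA$ degenerates.
The theorem also shows that $\Delta_\calA$ itself does not degenerate.
With a constant depending \emph{only on the number $n$ of points}, it is bi-Lipschitz equivalent to the order complex of the poset of regular subdivisions, and to a Euclidean unit ball.
All of this holds for the translates by any coset of any subtorus, and so for the irrational analogs of Chow quotients and their fiber polytopes (Corollary~\ref{C:fiber}).

The proof rests on a formula for the Hausdorff distance (Theorem~\ref{Th:distance}).
For $v\in\RR^\calA$, let $Z_v$ be the translate with weights $e^{-v}$ and $S(v)$ the regular subdivision induced by $v$.
We exhibit a random vector $\eta$, whose law depends only on $n$, such that
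\[
   d_H(Z_v,Z_{v'})\ \asymp\ \PP\bigl[\,S(v-\eta)\neq S(v'-\eta)\,\bigr]\,,
\]
with constants depending only on $n$.
Our homeomorphism sends $Z_v$ to the expectation of the vertex of $P(\calA)$ belonging to $S(v-\eta)$.
The formula also gives the exact rate of convergence of every toric degeneration (Corollary~\ref{C:rate}).

Several ideas come from elsewhere.
Parametrizing the interior of a polytope by the expected solution of a randomly perturbed linear program is a known device in machine learning~\cite{BBTCVB}; our contribution is a perturbation that reproduces the Hausdorff metric.
Replacing a configuration by another with the same sign vectors is the idea behind the injectivity theorems of~\cite{CGS,MHR}, and we apply it to the sweeps studied in~\cite{PP}.
We also use the boundedness of weighted least squares solutions~\cite{Stewart}.

One step of our proof is by compactness, so we obtain no explicit value for the uniform constants.
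The one in Theorem~\ref{Th:main} must grow with $n$, even for curves (Remark~\ref{R:sharp}).

In Section~\ref{S:background}, we recall irrational toric varieties and secondary polytopes and treat the twisted cubic.
Section~\ref{S:random} introduces the random perturbation and bounds the Hausdorff distance from below.
Section~\ref{S:speed} proves the matching upper bound, which is the main difficulty.
We establish the main theorem in Section~\ref{S:main}.
The proof does not use the main theorems of~\cite{PS} or~\cite{PSV}.

\section{Toric Varieties and Regular Subdivisions}
\label{S:background}

We fix notation and recall what we need about irrational toric varieties~\cite{PS} and regular subdivisions~\cite{dLRS,GKZ}.

A \demph{configuration} $\calA$ is a family of $n$ labeled points in a real vector space, lying on an affine hyperplane that misses the origin.
Points may be repeated.
Let $L=L_\calA\subset\RR^\calA$ be the space of restrictions to $\calA$ of linear functions.
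For $J\subset\calA$, write $\one_J$ for its indicator vector.
Then $\one:=\one_\calA$ lies in $L$, and the orthogonal complement $L^\perp$ is the space of linear relations on $\calA$.
Products, exponentials, absolute values, and inequalities of vectors are coordinatewise, $\|\cdot\|$ is the Euclidean norm, and $\osc(v):=\max_a v_a-\min_a v_a$.
The letter $C$ denotes positive constants that depend only on $n$ and may change from line to line.
A map is \demph{$K$-bi-Lipschitz} if it multiplies each distance by a factor in $[K^{-1},K]$.

Give the standard simplex $\simplex^\calA\subset\RR^\calA$ the Euclidean metric, and for $0\neq z\geq0$ set $[z]:=z/\|z\|_1\in\simplex^\calA$.
A vector $v\in\RR^\calA$ acts on $\simplex^\calA$ by $z\mapsto[e^{-v}z]$.
Define
\[
   Z_v\ :=\ \overline{\{[e^{-u}]\mid u\in v+L\}}\ \subset\ \simplex^\calA\,.
\]
Then $Z_\calA:=Z_0$ is the \demph{irrational projective toric variety} of $\calA$, and $Z_v$ is its translate by $v$.
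Let $\Delta_\calA$ be the closure of $\{Z_v\mid v\in\RR^\calA\}$ in the compact space of nonempty closed subsets of $\simplex^\calA$, with the Hausdorff metric $d_H$.

\begin{proposition}[{\cite[\S\S2 and 4.4]{PS}}]\label{P:orbits}
 The orbits of $L$ on $Z_\calA$ correspond to the nonempty faces $F$ of $\conv(\calA)$.
 The orbit of $F$ is homeomorphic to $\RR^{\dim F}$, and its points have support $\{a\in\calA\mid a\in F\}$.
\end{proposition}

Repeating a point only repeats a coordinate, so repetitions do not affect this statement.

The \demph{regular subdivision} $S(v)$ has as \demph{faces} the zero sets of the nonnegative vectors in $v+L$.
It is a \demph{triangulation} if its faces are linearly independent.
Its maximal faces, or \demph{facets}, are then \demph{bases}, that is, sets $B\subset\calA$ for which restriction $L\to\RR^B$ is an isomorphism.
Let $\calT$ be the set of regular triangulations.
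For $T\in\calT$, set $\phi_T:=\sum_B\vol(B)\one_B$, where the sum is over the facets of $T$ and $\vol(B)$ is the volume of the simplex $\conv(B)$.

\begin{proposition}[{\cite[Ch.~7]{GKZ}, \cite[Ch.~5]{dLRS}}]\label{P:GKZ}
 The points $\phi_T$ for $T\in\calT$ are the distinct vertices of a polytope $P(\calA)$ of dimension $n-\dim L$, whose poset of nonempty faces is the poset of regular subdivisions.
 We have $S(v)=T$ if and only if $v\cdot\phi_T<v\cdot\phi_{T'}$ for all $T'\neq T$.
\end{proposition}

This is the \demph{secondary polytope}.
In particular, the sets $\{v\mid S(v)=T\}$ are convex, and their union has full measure.

For a basis $B$ and $b\in B$, let $\ell^b\in L$ be the function that is $1$ at $b$ and $0$ on the rest of $B$.
For $a\notin B$, the numbers $\ell^b_a$ are the barycentric coordinates of $a$, and we have the relation
\[
   g^{B,a}\ :=\ \one_{\{a\}}-\sum_{b\in B}\ell^b_a\,\one_{\{b\}}\ \in\ L^\perp\,.
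\]
Every $y\in L^\perp$ equals $\sum_{a\notin B}y_a\,g^{B,a}$.
The element of $v+L$ that vanishes on $B$ has value $g^{B,a}\cdot v$ at $a$.
Therefore,
\begin{equation}\label{Eq:face}
  B\mbox{ lies in a face of }S(v)\quad\Longleftrightarrow\quad g^{B,a}\cdot v\geq0\ \mbox{ for all }a\notin B\,,
\end{equation}
and that face consists of $B$ and those $a$ with $g^{B,a}\cdot v=0$.

The \demph{algebraic moment map} $\pi_\calA\colon Z_\calA\to\conv(\calA)$ is $z\mapsto\sum_a z_a a$.

\begin{lemma}\label{L:moment}
 The algebraic moment map is bi-Lipschitz.
\end{lemma}

\begin{proof}
 It is the restriction of a linear map, so it is Lipschitz.
 For each of the finitely many sign vectors of elements of $L$, fix a linear function $\theta$ with those signs on $\calA$, whose nonzero values there have modulus at least $1$.
 If $z,z'$ lie in the dense orbit, then $z-z'$ has the sign vector of $\log z-\log z'\in L$.
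 For the corresponding $\theta$, we get $\|z-z'\|_1\leq\theta(\pi_\calA(z)-\pi_\calA(z'))$.
\end{proof}

The homeomorphisms $\Delta_\calA\to P(\calA)$ of~\cite[Thm.~5.2]{PS} are the continuous extensions of
\begin{equation}\label{Eq:PSmap}
   Z_v\ \longmapsto\ \pi_\calB\bigl([e^{-v\cdot b}\mid b\in\calB]\bigr)\,,
\end{equation}
where $\calB$ is any finite set with convex hull $P(\calA)$.

\begin{example}\label{Ex:cubic}
 Let $\calA$ be the points $0,1,2,3$ on an affine line.
 We show that~\eqref{Eq:PSmap} is not bi-Lipschitz for any $\calB$, even if $P(\calA)$ is replaced by another polytope with the same normal fan.
 For $x,y\in(0,1]$, let $Z(x,y)$ be the closure of the curve $[1,xt,t^2,yt^3]$, $t>0$.
 Let $Z(x,0)$ be the union of the closed conic arc $[1,xt,t^2,0]$ and the edge $z_0=z_1=0$.
 We claim that
\begin{equation}\label{Eq:cubic}
   d_H\bigl(Z(x,y),Z(x,0)\bigr)\ \asymp\ m\ :=\ \max\{y^{2/3},\sqrt{xy}\}\,.
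\end{equation}
 Set $t_0:=m/y$, so that $\max\{t_0^{-2},x/t_0\}=m$.
 The point $[t_0^{-2},x/t_0,1,m]$ with parameter $t_0$ has distance at least $m/4$ from $Z(x,0)$.
 For $t\leq t_0$, setting the last coordinate to zero moves a point of $Z(x,y)$ by $O(m)$.
 For $t\geq t_0$, so does setting the first two to zero.
 The points of $Z(x,0)$ not in the closure of those obtained this way are within $O(m)$ of $[0,0,1,0]$, as is the point with parameter $t_0$.
 This proves~\eqref{Eq:cubic}.
 Also, $Z(x,1)$ is within $O(x)$ of the closure $Z(0,1)$ of $[1,0,t^2,t^3]$.

 For $x,y<1$, the weights of $Z(x,y)$ induce the triangulation $T$ with facets $\{0,2\}$ and $\{2,3\}$.
 After dividing by the coordinate of the vertex $\phi_T$, the point of $Z_\calB$ in~\eqref{Eq:PSmap} is $[x^{\alpha_b}y^{\beta_b}\mid b\in\calB]$, where $\alpha_b,\beta_b\geq0$ and one coordinate is $1$.
 If~\eqref{Eq:PSmap} were bi-Lipschitz, then Lemma~\ref{L:moment} and~\eqref{Eq:cubic} would give $\max\{x^{\alpha_b}y^{\beta_b}\mid\beta_b>0\}\asymp m$.
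 Replacing $(x,y)$ by $(x^s,y^s)$ for $s\to\infty$ shows that the two sides are equal.
 As $m=\sqrt{xy}$ on the open set $y<x^3$, some $b$ has $\alpha_b=\beta_b=\frac12$.
 But then the distance between the images of $Z(x,1)$ and $Z(0,1)$ is at least a constant times $\sqrt{x}$, a contradiction.\hfill$\diamond$
\end{example}

\section{Random Triangulations}
\label{S:random}

We define a distance between weights using random triangulations, and bound it by the Hausdorff distance.

Let $J$ be a uniformly random subset of $\calA$, let $R\geq0$ have density $e^{-s}$, and let $G$ be a standard Gaussian vector in $\RR^\calA$, all independent.
Our perturbation is
\[
    \eta\ :=\ R\,\one_J\ +\ G\,.
\]
If $f_0$ is the density of $G$, then $\eta$ has the positive density
\begin{equation}\label{Eq:density}
   f(x)\ =\ 2^{-n}\sum_{J\subset\calA}\int_0^\infty e^{-s}f_0(x-s\one_J)\,ds\,.
\end{equation}
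Thus $S(v-\eta)$ is almost surely a triangulation.
For $v,v'\in\RR^\calA$, set
\[
   \rho(v,v')\ :=\ \PP\bigl[\,S(v-\eta)\neq S(v'-\eta)\,\bigr]\,.
\]
Write $\square$ for the cube $[0,1]^\calA$.

\begin{lemma}\label{L:convex}
 Let $K\subset\RR^\calA$ be convex.
 If $\vol(K\cap(x+\square))\leq\alpha\, e^{\osc(x)}$ for all $x\in\RR^\calA$, then $\PP[\eta\in K]\leq C\alpha$.
\end{lemma}

\begin{proof}
 For $J\subset\calA$, $m\in\ZZ^\calA$, and $s\geq 0$, let $V_{J,m}(s):=\vol(K\cap(m+s\one_J+\square))$.
 Let $\mu_m$ be the maximum of $f_0$ on $m+\square$.
 By~\eqref{Eq:density},
\[
   \PP[\eta\in K]\ \leq\ 2^{-n}\sum_{J}\sum_m\mu_m\int_0^\infty e^{-s}V_{J,m}(s)\,ds\,.
\]
 Fix $V=V_{J,m}$, not identically zero.
 By the Brunn--Minkowski inequality, $V$ is positive on an interval, on which $V^{1/n}$ is concave.
 Let $s_0\geq0$ be the left endpoint of this interval.
 Concavity gives $V(s)\leq(s-s_0)^nV(s_0+1)$ for $s\geq s_0+1$.
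 Applying the hypothesis on $[s_0,s_0+1]$, we obtain
\[
   V(s)\ \leq\ \alpha\, e^{\osc(m)+s_0+1}\max\{1,s-s_0\}^n\qquad\mbox{for }s\geq s_0\,.
\]
 Hence $\int_0^\infty e^{-s}V(s)\,ds\leq\alpha(1+n!)\,e^{\osc(m)+1}$.
 The lemma follows, as $\sum_m\mu_m e^{\osc(m)}$ is finite.
\end{proof}

\begin{lemma}\label{L:lower}
 For all $v,v'\in\RR^\calA$, we have $\rho(v,v')\leq C\,d_H(Z_v,Z_{v'})$.
\end{lemma}

\begin{proof}
 Let $\delta>d_H(Z_v,Z_{v'})$.
 If two triangulations differ, then one has a facet that lies in no face of the other.
 By~\eqref{Eq:face} and the symmetry between $v$ and $v'$, it suffices to show that $\PP[\eta\in K]\leq C\delta$ for each basis $B$ and $a\notin B$, where $g:=g^{B,a}$ and
\[
   K\ :=\ \{w\mid g^{B,c}\cdot(v-w)\geq0\mbox{ for all }c\notin B,\ \mbox{ and }\ g\cdot(v'-w)<0\}\,.
\]
 This set is convex.
 Let $x\in\RR^\calA$ and set $\epsilon:=n\delta e^{\osc(x)+1}$.
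 By Lemma~\ref{L:convex}, it is enough to show that $\vol(K\cap(x+\square))\leq2n\epsilon$.
 For this, we may assume that $\epsilon\leq\frac12$.

 Let $w\in K\cap(x+\square)$.
 By~\eqref{Eq:face}, there is $u\in v+L$ with $u\geq w$ and $u=w$ on $B$.
 Then $\|e^{-u}\|_1\leq n e^{-\min w}$.
 By the choice of $\delta$, and because $\one\in L$, there is $u'\in v'+L$ with
\[
    |e^{-u'_c}-e^{-u_c}|\ \leq\ n\delta e^{-\min w}\ \leq\ \epsilon\, e^{-w_c}\qquad\mbox{for all }c\in\calA\,.
\]
 Therefore $u'_a-w_a\geq-\epsilon$, and $|u'_b-w_b|\leq2\epsilon$ for $b\in B$.
 Since $g_a=1$,
\[
   0\ >\ g\cdot(v'-w)\ =\ g\cdot(u'-w)\ \geq\ -2\epsilon\|g\|_1\,.
\]
 This confines $w$ to a slab, which meets $x+\square$ in volume at most $2\epsilon\|g\|_1/\|g\|_\infty\leq2n\epsilon$.
\end{proof}

\section{The Speed of a Translation}
\label{S:speed}

We prove the reverse inequality by following the path $Z_{v+t\xi}$, where $\xi=v'-v$.
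We bound its speed by the rate at which $v+t\xi-\eta$ crosses walls of the secondary fan.

\subsection{Normal velocity}
For $v,\xi\in\RR^\calA$, define
\[
   \nu(v,\xi)\ :=\ \sup\{y\cdot\xi\ \mid\ y\in L^\perp,\ u\in v+L,\ u\geq0,\ |y|\leq e^{-u}\}\,.
\]
This is finite.
As $\one\in L$, we have $\nu(v',\xi)\leq e^{\osc(v'-v)}\nu(v,\xi)$, so it is continuous in $v$.

\begin{lemma}\label{L:flow}
 We have $d_H(Z_v,Z_{v+\xi})\leq C\int_0^1\nu(v+t\xi,\xi)\,dt$.
\end{lemma}

\begin{proof}
 For a positive vector $z$, let $x(z)$ be the point $x\in\xi+L$ that minimizes $\|zx\|$.
 It depends smoothly on $z$, and $y:=z^2x(z)$ lies in $L^\perp$.
 It is also a bounded function of $z$.
 Indeed, fix a vector $y^0\in L^\perp$ for each sign vector that occurs in $L^\perp$.
 Then $x=x(z)$ has the same signs as some $y^0$, and $\sum_a|y^0_a||x_a|=y^0\cdot x=y^0\cdot\xi$.

 Let $u(0)\in v+L$ satisfy $\|e^{-u(0)}\|=1$.
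 The equation $\dot u=x(e^{-u})$ has a solution on $[0,1]$, and $u(t)\in v+t\xi+L$.
 Set $z:=e^{-u}$, so that $\dot z=-z\,x(z)$.
 Then $z\cdot\dot z=-y\cdot\one=0$, so $\|z\|=1$ and $u\geq0$ for all $t$.
 Moreover,
\[
    y\cdot\xi\ =\ y\cdot x(z)\ =\ \|\dot z\|^2
    \qquad\mbox{and}\qquad |y|\ \leq\ \|\dot z\|\,e^{-u}\,.
\]
 Thus $\|\dot z\|\leq\nu(v+t\xi,\xi)$.
 The map $z\mapsto[z]$ is $(1+\sqrt n)$-Lipschitz on the positive part of the unit sphere.
 Hence a dense set of points of $Z_v$ lies within the stated distance of $Z_{v+\xi}$.
 Reversing time completes the proof.
\end{proof}

\subsection{Walls}
For a basis $B$ and $a\notin B$, consider the \demph{wall}
\[
   W_{B,a}(v)\ :=\ \{w\mid g^{B,a}\cdot(v-w)=0\ \mbox{ and }\ g^{B,c}\cdot(v-w)>0\mbox{ for }c\notin B\cup\{a\}\}\,.
\]
It consists of those $w$ for which $B\cup\{a\}$ is a face of $S(v-w)$.
The numbers $w_c$ for $c\neq a$ are coordinates on it.
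Let $\omega_{B,a}(v)$ be the integral of the density $f$ over $W_{B,a}(v)$, with respect to Lebesgue measure in these coordinates.

\begin{lemma}\label{L:key}
 For all $v,\xi\in\RR^\calA$, we have $\nu(v,\xi)\leq C\sum_{B,a}|g^{B,a}\cdot\xi|\,\omega_{B,a}(v)$.
\end{lemma}

The perturbation $\eta$ concentrates near vectors taking only two values.
The idea is to move a nearly optimal pair $(u,y)$ in the definition of $\nu$ until $u$ takes, up to bounded error, only two values on the support of a relation that detects $\xi$.

\begin{proof}
 Suppose that the statement fails for some $n$.
 After scaling $\xi$, there is a sequence of configurations, all labeled by $\{1,\dotsc,n\}$, and of vectors $v,\xi$, for which $\nu(v,\xi)=1$ and the sum tends to zero.

 Fix a nonprincipal ultrafilter on $\NN$.
 From now on, numbers and vectors are sequences whose index is suppressed, and an equality or inequality is meant to hold on a set in the ultrafilter.
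 Thus any two numbers are comparable, and a sequence of subsets of $\calA$ is constant.
 Write $x=O(x')$ if $|x|\leq Kx'$ for some constant $K$, and $x=o(x')$ if this holds for every constant $K>0$.
 Call $x$ \demph{large} if it exceeds every constant.
 Our assumption implies that $|g^{B,a}\cdot\xi|\,\omega_{B,a}(v)=o(1)$ for all $B$ and $a$.

 Call $u\in v+L$ \demph{admissible} if its coordinates are bounded below by a constant.
 Since $\nu(v,\xi)=1$ and $\one\in L$,
\begin{equation}\label{Eq:small}
   u\mbox{ admissible},\ \ y\in L^\perp,\ \ y_a=o(e^{-u_a})\mbox{ for all }a
   \quad\Longrightarrow\quad y\cdot\xi=o(1)\,.
\end{equation}
 A \demph{witness} is a pair $(u,y)$, with $u$ admissible and $y\in L^\perp$, such that $y_a=O(e^{-u_a})$ for all $a$ and $y\cdot\xi\neq o(1)$.
 Witnesses exist, as $\nu(v,\xi)=1$.\smallskip

 {\it Step 1. There is $r\geq0$ such that some witness has $\|y\|=O(e^{-r})$ and no witness has $\|y\|=o(e^{-r})$.}

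 A \demph{circuit} is a nonzero element of $L^\perp$ with minimal support.
 It is determined up to a scalar by its support.
 Every $y\in L^\perp$ is a sum of at most $n$ circuits $y'$ with $|y'|\leq|y|$, by conformal decomposition~\cite{Rock}.
 If $(u,y)$ is a witness, one of these has $y'\cdot\xi\neq o(1)$.
 Then $y'':=y'/(y'\cdot\xi)$ is a circuit such that $y''\cdot\xi=1$, $\|y''\|=O(\|y\|)$, and $(u,y'')$ is a witness.
 At most $2^n$ circuits have $y''\cdot\xi=1$.
 Among those that occur in a witness, let $y^*$ have least norm.
 As $\|y^*\|=O(1)$, we may define $r$ by $e^{-r}=\min\{1,\|y^*\|\}$.\smallskip

 {\it Step 2. There is a witness with $\|y\|=O(e^{-r})$ such that $u_a-r$ is not large for any $a\in\supp(y)$.}

 For a witness with $\|y\|=O(e^{-r})$, set
\[
   I\ :=\ \{a\mid u_a-r\mbox{ is not large}\}\qquad\mbox{and}\qquad E\ :=\ \supp(y)\smallsetminus I\,.
\]
 Choose one with $|I|$ maximal and, subject to that, with $|E|$ minimal.
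 Suppose that $E\neq\emptyset$.
 Let $h_a:=u_a-r$ for $a\in E$ and $h_a:=0$ otherwise.
 Let $g$ be the orthogonal projection of $h$ to the space of relations supported on $I\cup E$, so that $\|g\|^2=g\cdot h$.

 We claim that $\|g\|=O(1)$.
 Otherwise, some $a\in E$ has $|g_a|h_a\geq\|g\|^2/n\geq\|g\|$.
 Choose $b\in E$ with $g_b\neq0$ that minimizes $|y_b/g_b|$, and set $y':=(y_b/g_b)g$.
 Then $|y'|\leq|y|$ on $E$, and as $h_a$ is large,
\[
   \|y'\|\ \leq\ |y_a|\,\|g\|/|g_a|\ \leq\ |y_a|h_a\ =\ O(e^{-r}h_ae^{-h_a})\ =\ o(e^{-r})\,.
\]
 Since $e^{-r}=O(e^{-u_c})$ for $c\in I$, we have $y'_c=O(e^{-u_c})$ for all $c$.
 By Step 1, $(u,y')$ is not a witness, so $y'\cdot\xi=o(1)$.
 Then $(u,y-y')$ is a witness with $\|y-y'\|=O(e^{-r})$, with the same set $I$ and a smaller set $E$.
 This contradiction proves the claim.

 As $h-g$ is orthogonal to all relations supported on $I\cup E$, some $\ell\in L$ agrees with $h-g$ on $I\cup E$.
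 Let $t\in[0,1]$ be maximal such that $u':=u-t\ell$ is at least $r$ outside $I$.
 We have $u'=u+O(1)$ on $I$ and $u'\leq u+O(1)$ on $E$, so $(u',y)$ is a witness.
 If $t<1$, then $u'_c=r$ for some $c\notin I$.
 If $t=1$, then $u'=r+O(1)$ on $E$.
 In either case the set $I$ has grown, a contradiction.
 Thus $E=\emptyset$.\smallskip

 {\it Step 3. Choice of $u$ and of a basis.}

 Fix the vector $y$ from Step 2.
 For $u\in v+L$, set
\[
   \sigma_a\ :=\ \min\{|u_a|,|u_a-r|\}\,,\quad
   H\ :=\ \{a\mid\sigma_a=O(1)\}\,,\quad
   H_0\ :=\ \{a\mid u_a=O(1)\}\,.
\]
 Then $H_0\subset H$ and $u=r+O(1)$ on $H\smallsetminus H_0$.
 Among the admissible $u$ such that $u_a-r$ is not large for any $a\in\supp(y)$, choose one with $|H|$ maximal.
 Set $D:=\supp(y)\smallsetminus H$.
 For $c\notin H$, the number $\sigma_c$ is large and $u_c\geq\sigma_c$.
 For $c\in D$, we also have $r-u_c\geq\sigma_c$.
 We claim that
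\begin{equation}\label{Eq:rigid}
   \ell\in L\ \mbox{ and }\ \ell=O(1)\mbox{ on }H\quad\Longrightarrow\quad \ell_c=o(\sigma_c)\ \mbox{ for all }c\notin H\,.
\end{equation}
 If not, then $t:=\min\{\sigma_c/|\ell_c|\mid c\notin H,\ \ell_c\neq0\}$ is $O(1)$.
 Passing from $u$ to $u\pm t\ell$ changes the coordinates in $H$ by $O(1)$ and every other coordinate $u_c$ by at most $\sigma_c$, so it preserves both conditions on $u$.
 For a suitable sign, a coordinate attaining the minimum becomes $0$ or $r$.
 This enlarges $H$, which proves~\eqref{Eq:rigid}.

 If $\ell\in L$ vanishes on $H$ and $\ell_c\neq0$, then $(\sigma_c/\ell_c)\ell$ violates~\eqref{Eq:rigid}.
 Hence $H$ contains a basis.
 Among the bases $B\subset H$ such that $\vol(B')=O(\vol(B))$ for every basis $B'\subset H$, choose one with $|B\cap H_0|$ maximal.
 For $b\in B$ and $c\notin B$, exchanging $b$ for $c$ multiplies the volume by $|\ell^b_c|$.
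 The choice of $B$ and~\eqref{Eq:rigid} therefore give, for $b\in B$,
\begin{equation}\label{Eq:basis}
 \begin{gathered}
   \ell^b_c=O(1)\ \mbox{ if }c\in H\,,\qquad\quad \ell^b_c=o(\sigma_c)\ \mbox{ if }c\notin H\,,\\
   \ell^b_c=o(1)\ \mbox{ if }c\in H_0\mbox{ and }b\notin H_0\,.
 \end{gathered}
\end{equation}

 {\it Step 4. Some $a\in H\smallsetminus B$ has $g^{B,a}\cdot\xi\neq o(e^{r})$.}

 Suppose not, and consider the relation
\[
   y'\ :=\ y-\sum_{a\in H\smallsetminus B}y_a\,g^{B,a}\ =\ \sum_{c\in D}y_c\,g^{B,c}\,.
\]
 The first expression and~\eqref{Eq:basis} show that $\|y'\|=O(e^{-r})$ and $y'\cdot\xi\neq o(1)$.
 The second shows that $y'$ is supported on $B\cup D$ and that $D\neq\emptyset$.
 As $r\geq2\sigma_c$ for $c\in D$, the number $r$ is large.

 Let $\ell:=\sum_{b\in B\smallsetminus H_0}\ell^b$.
 By~\eqref{Eq:basis}, there is a large number $t$ such that
\[
   t|\ell_c|\leq1\ \mbox{ on }H_0\,,\qquad
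   t|\ell_c|\leq r/2\ \mbox{ on }H\smallsetminus H_0\,,\qquad
   t|\ell_c|\leq\sigma_c/2\ \mbox{ outside }H\,,
\]
 because the minimum of finitely many large numbers is large.
 These bounds make $u':=u-t\ell$ admissible.
 The difference $r-u'_c$ is $r+O(1)$ on $B\cap H_0$, is $t+O(1)$ on $B\smallsetminus H_0$, and is at least $\sigma_c/2$ on $D$.
 It is thus large on the support of $y'$, so that $y'_c=o(e^{-u'_c})$ for all $c$.
 This contradicts~\eqref{Eq:small}.\smallskip

 {\it Step 5. For this $a$, we have $e^{-r}=O(\omega_{B,a}(v))$.}

 For $t\in[0,1]^B$, set $u^t:=u+\sum_{b\in B}t_b\ell^b\in v+L$.
 By~\eqref{Eq:basis}, there is a constant $K$ such that $u^t\geq-K$ and $|u^t_a-u_a|\leq K$ for all $t$.
 Let $w$ agree with some $u^t$ on $B\cup\{a\}$ and have its other coordinates in $[-K-2,-K-1]$.
 Then $g^{B,c}\cdot(v-w)=u^t_c-w_c$ for $c\notin B$, so $w\in W_{B,a}(v)$.
 In the coordinates of the wall, these points $w$ fill a unit cube.
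 They lie within a constant distance of $r\one_J$, where $J:=(B\cup\{a\})\smallsetminus H_0$.
 Keeping only this $J$ and $s\in[r,r+1]$ in~\eqref{Eq:density} shows that $f(w)$ is at least a positive constant times $e^{-r}$, as required.\smallskip

 Steps 4 and 5 give $|g^{B,a}\cdot\xi|\,\omega_{B,a}(v)\neq o(1)$, contrary to our assumption.
\end{proof}

\subsection{The distance between translates}

\begin{theorem}\label{Th:distance}
 There is a constant $C$ depending only on $n$ such that, for every configuration $\calA$ of $n$ points and all $v,v'\in\RR^\calA$,
\[
    C^{-1}\rho(v,v')\ \leq\ d_H(Z_v,Z_{v'})\ \leq\ C\rho(v,v')\,.
\]
\end{theorem}

\begin{proof}
 The first inequality is Lemma~\ref{L:lower}.
 Set $\xi:=v'-v$ and suppose that $g^{B,a}\cdot\xi\neq0$.
 The set $U:=\bigcup_{0<t<1}W_{B,a}(v+t\xi)$ is parametrized by $t$ and the $w_c$ for $c\neq a$, with Jacobian $|g^{B,a}\cdot\xi|$.
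 If $\eta\in U$, then some point of the segment from $v-\eta$ to $v'-\eta$ does not induce a triangulation.
 By Proposition~\ref{P:GKZ}, its endpoints cannot induce the same triangulation.
 Thus
\[
   \int_0^1|g^{B,a}\cdot\xi|\,\omega_{B,a}(v+t\xi)\,dt\ =\ \PP[\eta\in U]\ \leq\ \rho(v,v')\,.
\]
 Sum over the at most $n2^n$ pairs $(B,a)$ and apply Lemmas~\ref{L:flow} and~\ref{L:key}.
\end{proof}

Say that $v$ is \demph{affine on} $F\subset\calA$ if it agrees there with an element of $L$.
For $v\notin L$, let
\[
   \kappa(v)\ :=\ \inf\Bigl\{\max_{a\in F}u_a\ \Bigm|\ u\in v+L,\ u\geq0,\ v\mbox{ is not affine on }F\Bigr\}\,.
\]
This is the least of the values of finitely many linear programs.
It is positive, and $\kappa(sv)=s\kappa(v)$ for $s>0$.

\begin{corollary}\label{C:rate}
 For $v\notin L$, the toric degeneration $Z_\infty:=\lim_{s\to\infty}Z_{sv}$ exists, and for all $s>0$,
\[
    n^{-1}e^{-s\kappa(v)}\ \leq\ d_H(Z_{sv},Z_\infty)\ \leq\ C\,e^{-s\kappa(v)}\,.
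\]
\end{corollary}

\begin{proof}
 Let $s>1$, and suppose that $S(v-\eta)$ and $S(sv-\eta)$ are distinct triangulations.
 Let $B$ be a facet of only one of them.
 By~\eqref{Eq:face}, there are $t\in[1,s]$ and $a\notin B$ such that $g^{B,a}\cdot v\neq0$ and $B\cup\{a\}$ lies in a face of $S(tv-\eta)$.
 Thus some $u\in tv+L$ has $u\geq\eta$, with equality on $B\cup\{a\}$.
 The vector $(u-(\min\eta)\one)/t$ shows that $\kappa(v)\leq\osc(\eta)\leq R+\osc(G)$.
 Hence $\rho(v,sv)\leq e^{-\kappa(v)}\,\EE[e^{\osc(G)}]$.
 Applying this and Theorem~\ref{Th:distance} to the positive multiples of $v$ gives the existence of the limit and the upper bound.

 If $z\in Z_\infty$, there are vectors in $sv+L$ that stay bounded on $\supp(z)$ as $s\to\infty$, so $v$ is affine on $\supp(z)$.
 Let $u$ and $F$ be as in the definition of $\kappa(v)$.
 Every point of $Z_\infty$ then has a zero coordinate in $F$, while the coordinates of $[e^{-su}]\in Z_{sv}$ in $F$ are at least $n^{-1}e^{-s\max_F u}$.
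 This gives the lower bound.
\end{proof}

\section{Hausdorff Limits and Bi-Lipschitz Models}
\label{S:main}

We extend Theorem~\ref{Th:distance} to all of $\Delta_\calA$, and then take expectations to map $\Delta_\calA$ onto a polytope.

\subsection{Random triangulations of limits}
For $v\in\RR^\calA$, set
\[
   x(v)\ :=\ [e^{-v\cdot\phi_T}\mid T\in\calT]\ \in\ \simplex^\calT\,.
\]
The closure $X$ of the set of these points is the irrational projective toric variety of the vertices of $P(\calA)$.
By~\cite[Thm.~4.7]{PS}, it is the irrational toric variety of the secondary fan.

Let $x\in\simplex^\calT$.
Almost surely, a unique triangulation $T=T(x,\eta)$ maximizes $x_Te^{\eta\cdot\phi_T}$.
By Proposition~\ref{P:GKZ}, $T(x(v),\eta)=S(v-\eta)$.
Since each $\phi_T$ is a vertex of $P(\calA)$, every $T$ with $x_T>0$ is the maximizer for a nonempty open set of values of $\eta$.
Thus
\begin{equation}\label{Eq:support}
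   \PP[T(x,\eta)=T]>0\quad\Longleftrightarrow\quad x_T>0\,.
\end{equation}
Set $\rho(x,x'):=\PP[T(x,\eta)\neq T(x',\eta)]$, so that $\rho(x(v),x(v'))=\rho(v,v')$.

\begin{theorem}\label{Th:limits}
 The function $\rho$ is a metric on $X$ that induces its usual topology.
 The assignment $Z_v\mapsto x(v)$ extends to an $\RR^\calA$-equivariant $C$-bi-Lipschitz homeomorphism $\psi\colon(\Delta_\calA,d_H)\to(X,\rho)$, where $C$ depends only on $n$.
\end{theorem}

\begin{proof}
 Symmetry and the triangle inequality are clear.
 Suppose that $\rho(x,x')=0$.
 By~\eqref{Eq:support}, $x$ and $x'$ have the same support.
 The piecewise linear function $w\mapsto\max_T(\log x_T+w\cdot\phi_T)$ and its analog for $x'$ have the same gradient almost everywhere, so they differ by a constant.
 By~\eqref{Eq:support}, $\log x_T-\log x'_T$ equals this constant for every $T$ in the support, and so $x=x'$.

 If $x^j\to x$ in the usual topology, then almost surely $T(x^j,\eta)=T(x,\eta)$ for all sufficiently large $j$, so $\rho(x^j,x)\to0$.
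 As $X$ is compact, the two topologies agree.

 By Theorem~\ref{Th:distance}, $Z_v\mapsto x(v)$ is a well-defined $C$-bi-Lipschitz bijection between dense subsets of two compact metric spaces.
 It therefore extends to a $C$-bi-Lipschitz homeomorphism, which is equivariant by continuity.
\end{proof}

For $Z\in\Delta_\calA$, write $T(Z,\eta):=T(\psi(Z),\eta)$.

\subsection{Subtori and sweeps}
Let $\Lambda\subset\RR^\calA$ be an affine subspace, parallel to the linear subspace $N$.
Let $\Delta_\Lambda\subset\Delta_\calA$ be the closure of $\{Z_v\mid v\in\Lambda\}$.
For $T\in\calT$, let $p_T\in N^*$ be the linear form $\xi\mapsto\xi\cdot\phi_T$, and set $P_\Lambda:=\conv\{p_T\mid T\in\calT\}$.
When $\Lambda=\RR^\calA$, these are $\Delta_\calA$ and $P(\calA)$.

The set $\psi(\Delta_\Lambda)$ is the closure of $\{x(v)\mid v\in\Lambda\}$.
It is a translate of the irrational projective toric variety of the points $(p_T,1)\in N^*\oplus\RR$.
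By Proposition~\ref{P:orbits}, $\Delta_\Lambda$ has one $N$-orbit $O_F\simeq\RR^{\dim F}$ for each nonempty face $F$ of $P_\Lambda$, and the points of $\psi(O_F)$ have support $\{T\mid p_T\in F\}$.

Let $q=(q_T\mid T\in\calT)$ be a family of points in a Euclidean space.
A \demph{sweep} of $q$ is an ordering of $\calT$, possibly with ties, by the values at the $q_T$ of a linear function.
Call $q$ a \demph{model} for $\Lambda$ if it has the same sweeps as $p=(p_T)$.
Faces are the sets where linear functions are minimized.
Thus, for a model $q$, the map $F\mapsto F_q:=\conv\{q_T\mid p_T\in F\}$ is an isomorphism from the face lattice of $P_\Lambda$ to that of $\conv(q)$.
In particular, $\dim F_q=\dim F$.

\begin{lemma}\label{L:model}
 If $q$ is a model for $\Lambda$, then
\[
    \Phi_q\ \colon\ \Delta_\Lambda\ \ni\ Z\ \longmapsto\ \EE\bigl[q_{T(Z,\eta)}\bigr]\ \in\ \conv(q)
\]
 is a bi-Lipschitz homeomorphism, with a constant that depends only on $n$ and $q$.
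 It maps each orbit $O_F$ onto the relative interior of $F_q$.
\end{lemma}

\begin{proof}
 We have $\|\Phi_q(Z)-\Phi_q(Z')\|\leq\diam(q)\,\rho(\psi(Z),\psi(Z'))$.
 By Theorem~\ref{Th:limits}, $\Phi_q$ is Lipschitz.

 For each of the finitely many sweeps of $q$, fix a linear function $\theta$ that induces it, scaled so that distinct values $\theta(q_T)$ differ by at least $1$.
 Let $K_q$ bound the norms of these functions.
 Let $v,v'\in\Lambda$, and let $\theta$ belong to the sweep of $p$ given by $\xi:=v'-v\in N$.
 Suppose that $T=S(v-\eta)$ and $T'=S(v'-\eta)$ are distinct triangulations.
 By Proposition~\ref{P:GKZ},
\[
   (v-\eta)\cdot(\phi_T-\phi_{T'})\ <\ 0\ <\ (v'-\eta)\cdot(\phi_T-\phi_{T'})\,.
\]
 Hence $p_T(\xi)>p_{T'}(\xi)$, and so $\theta(q_T-q_{T'})\geq1$.
 Taking expectations gives
\[
   \rho(v,v')\ \leq\ \theta\bigl(\Phi_q(Z_v)-\Phi_q(Z_{v'})\bigr)\ \leq\ K_q\,\|\Phi_q(Z_v)-\Phi_q(Z_{v'})\|\,.
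\]
 By Theorem~\ref{Th:distance} and density, $\Phi_q$ is a bi-Lipschitz embedding whose constant depends only on $n$ and $q$.

 By~\eqref{Eq:support}, $\Phi_q$ maps $O_F$ into the relative interior $F_q^\circ$ of $F_q$.
 Since the dimensions agree, $\Phi_q(O_F)$ is open in $F_q^\circ$, by invariance of domain.
 It is also closed in $F_q^\circ$, being the intersection of $F_q^\circ$ with the compact set $\Phi_q(\Delta_\Lambda)$.
 Thus $\Phi_q(O_F)=F_q^\circ$, and $\Phi_q$ is surjective.
\end{proof}

\subsection{The main theorem}
For a polytope $P$, take orthonormal vectors indexed by its nonempty faces.
Let $\sd(P)$ be the union of the simplices spanned by the chains of faces, with the Euclidean distance.
This is the \demph{order complex} of the poset of nonempty faces, and it depends only on that poset.

\begin{theorem}\label{Th:main}
 For each $n$ there is a constant $C_n$ such that the following hold for every configuration $\calA$ of $n$ points and every affine subspace $\Lambda\subset\RR^\calA$.
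\begin{enumerate}
 \item The map $Z\mapsto\EE[p_{T(Z,\eta)}]$ is a bi-Lipschitz homeomorphism $\Delta_\Lambda\to P_\Lambda$ that takes each orbit $O_F$ onto the relative interior of $F$.
 \item There is a $C_n$-bi-Lipschitz homeomorphism $\Delta_\Lambda\to\sd(P_\Lambda)$ that takes the closure of each orbit $O_F$ onto $\sd(F)$.
 \item There is a $C_n$-bi-Lipschitz homeomorphism from $\Delta_\Lambda$ to the closed Euclidean unit ball of dimension $\dim P_\Lambda$.
\end{enumerate}
 In particular, $Z_v\mapsto\EE[\phi_{S(v-\eta)}]$ extends to a bi-Lipschitz homeomorphism from $\Delta_\calA$ to the secondary polytope $P(\calA)$, and $\Delta_\calA$ is $C_n$-bi-Lipschitz equivalent to the order complex of the poset of regular subdivisions of $\calA$.
\end{theorem}

\begin{proof}
 Statement (1) is Lemma~\ref{L:model} for $q=p$.

 For the others, number the regular triangulations $1,\dotsc,m$, where $m\leq2^{2^n}$.
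 The \demph{type} of $(\calA,\Lambda)$ is the number $m$ together with the set of sweeps of $p$, regarded as orderings of $\{1,\dotsc,m\}$.
 For a given $n$, only finitely many types occur.
 For each, fix one family $q$ with those sweeps.
 This $q$ is a model for every pair $(\calA,\Lambda)$ of that type.
 By Lemma~\ref{L:model}, $\Phi_q\colon\Delta_\Lambda\to\conv(q)$ is then bi-Lipschitz with a constant depending only on $n$, and $\conv(q)$ is one of finitely many fixed polytopes.

 Barycentric subdivision gives a piecewise linear homeomorphism $\conv(q)\to\sd(\conv(q))=\sd(P_\Lambda)$ that takes $F_q$ to $\sd(F)$.
 It is Lipschitz because its domain is convex, and its inverse is the restriction of a linear map.
 Radial rescaling about a relative interior point is a bi-Lipschitz homeomorphism from $\conv(q)$ to the unit ball.
 Composing these with $\Phi_q$ and taking the largest of the finitely many constants proves (2) and (3).
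 The last statement is the case $\Lambda=\RR^\calA$, by Proposition~\ref{P:GKZ}.
\end{proof}

Let $\calB$ be a configuration of $n$ points with convex hull $P$, and let $\pi\colon P\to Q$ be an affine surjection of polytopes.
The affine functions on $Q$ pull back to a subspace $L\subset L_\calB$, which acts on $Z_\calB$ as a subtorus.
Let $Z_\calB/\!\!/L$ be the space of Hausdorff limits of closures of $L$-orbits of positive points of $Z_\calB$.
This is the irrational analog of the Chow quotient of~\cite{KSZ1}.

\begin{corollary}\label{C:fiber}
 The space $Z_\calB/\!\!/L$ is bi-Lipschitz homeomorphic to the fiber polytope $\Sigma(P,Q)$, and it is $C_n$-bi-Lipschitz homeomorphic to $\sd(\Sigma(P,Q))$.
\end{corollary}

\begin{proof}
 Let $\calA$ consist of the points $(\pi(b),1)$ for $b\in\calB$, with repetitions, and let $\Lambda:=L_\calB$.
 Then $L_\calA=L$, and the orbit closures in question are the $Z_v$ for $v\in\Lambda$, so $Z_\calB/\!\!/L=\Delta_\Lambda$.
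 The polytope $P_\Lambda$ is the image of $P(\calA)$ under $z\mapsto\sum_b z_b b$.
 By~\cite[\S2]{BS}, $P(\calA)$ is a dilate of $\Sigma(\simplex^\calB,Q)$, whose image under this map is $\Sigma(P,Q)$.
 Now apply Theorem~\ref{Th:main}.
\end{proof}

\begin{remark}\label{R:sharp}
 Neither dependence of the constants in Theorem~\ref{Th:main} can be removed.
 First let $\calA$ be the points $0,\epsilon,2\epsilon,1$ on a line.
 Then $P(\calA)$ has diameter of order $1$ and an edge of length $O(\epsilon)$.
 Any two fixed points of $X$ are at $\rho$-distance $1$.
 By Theorem~\ref{Th:limits}, the constants of homeomorphisms $\Delta_\calA\to P(\calA)$ taking orbits to open faces tend to infinity as $\epsilon\to0$, even if $P(\calA)$ is rescaled.

 Next let $\calA$ be the points $0,1,\dotsc,2m$.
 For $c\in[1,2]^m$, the union of the $m$ conic arcs $z_{2i-1}^2=c_i\,z_{2i-2}z_{2i}$ in the triangles $\simplex^{\{2i-2,2i-1,2i\}}$ is a toric degeneration, so it lies in $\Delta_\calA$~\cite{GSZ}.
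 The distance between two such unions is comparable to $\|c-c'\|_\infty$, with absolute constants.
 Restrict a $C_n$-bi-Lipschitz map from $\Delta_\calA$ into a Euclidean space to this cube.
 By Rademacher's theorem, it has a derivative $\Theta$ at some interior point.
 Averaging $\|\Theta x\|^2$ over $x\in\{\pm1\}^m$ shows that $C_n^4$ is at least an absolute constant times $m$.\hfill$\diamond$
\end{remark}

\end{document}
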